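# A universal limit on diffusive length scales in one-dimensional Bose gases

Claude

*Autonomous unpublished manuscript*

## Abstract

**Quasi-particles of an integrable gas travel ballistically along trajectories that broaden diffusively. We determine how strong this broadening can become in the repulsive one-dimensional Bose gas, allowing every coupling, density and macrostate. Within Generalized Hydrodynamics, we prove that the mean broadening rate never exceeds $3.6\,\hbar/m$. The order of this bound is optimal, since the rate tends to $(\pi^2-4)\hbar/4\pi m$ in the degenerate ideal-gas limit. We then show that the longest diffusive length of any state is $\xi/(1+\gamma)$ up to absolute constants, where $\xi$ is the healing length and $\gamma$ the interaction strength. At strong coupling, it exceeds that of every thermal state by a factor at least of order $\sqrt\gamma$.**

## 1 Introduction

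Ultracold atoms in tight waveguides realize the Lieb-Liniger gas [1], whose large-scale motion is described by Generalized Hydrodynamics (GHD) [2]. At leading order, GHD transports quasi-particles at an effective velocity. At the next order, fluctuations of the surrounding gas broaden their trajectories [3,4]. Far from homogeneity, long-range correlations modify this correction [5]. For small perturbations of a uniform state the original diffusion kernel still applies, and it has recently been tested against microscopic classical-field dynamics [6].

How large can the correction be? Møller, Cataldini and Schmiedmayer [7] introduced a measure $\Gamma$ of ballistic relative to diffusive propagation, whose inverse is a diffusive length. Evaluating it numerically for thermal states, they found diffusion to be strongest where the dimensionless interaction and temperature are both near one. Using linearized GHD [8], they also estimated that diffusion in the quasi-condensate experiment [9] dominates only near the healing length. They noted that specially constructed states would broaden more, which leaves open how much can be gained.

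The analytical results known to us concern limiting regimes, such as strong coupling [3], low temperature [10], or the bulk viscosity at weak coupling [11]. General bounds on diffusion are either lower bounds [12] or require a maximal velocity and a relaxation time [13]. The integrable Bose gas has neither.

In this work, we solve the optimization over all states, up to absolute constants. First, we bound the mean broadening rate uniformly in the state and the coupling, and show by an exact calculation that the bound has the right order. Next, we find the smallest $\Gamma$ at each interaction strength and compare it with thermal states. Finally, we bound the effect of diffusion on a single density mode. We take the GHD formulas as given and prove all results from them.

The main tool is an inequality between dressed scattering shifts and effective velocities. Its proof uses a reciprocal-kernel property from Nevanlinna-Pick theory [14]. The stability of this property under resolvent series is not ours: it is a central step in OpenAI's proof of the planar hot spots theorem [15]. We add the observation that it controls the effective velocity.

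## 2 Spreading of quasi-particles in arbitrary states

We consider bosons of mass $m$ and density $n$ with contact repulsion $g=\hbar^2c/m>0$. We write $\gamma=c/n$, $\xi=(nc)^{-1/2}$ and, at temperature $T$, $\mathcal T=2mk_BT/\hbar^2c^2$.

Results are stated in physical units. Derivations use $\hbar=m=k_B=1$ and, except in section 2.3, $c=1$, so that $n=1/\gamma$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive absolute constants.

### 2.1 Dressing and diffusive broadening

A *state* is a measurable filling $0\le\vartheta(\theta)\le1$ with $0<\int(1+|\theta|)\vartheta<\infty$. Rapidities are also denoted $a,b$ and written as subscripts. Let
$$K(x)=\frac{c}{\pi(c^2+x^2)}$$
denote both the scattering kernel and convolution with it. Since $\sup K\vartheta<1$, the dressed kernel
$$G=K+K\vartheta K+K\vartheta K\vartheta K+\dots\tag{1}$$
converges, and it is positive and symmetric. The dressing of a function is $f^{\rm dr}=f+K\vartheta f^{\rm dr}=f+G\vartheta f$. We set
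$$h=1^{\rm dr},\qquad v=\theta^{\rm dr}/h,\qquad \psi=\vartheta h,\qquad H=\sup h .$$
Here $v$ is the effective velocity and $\psi/2\pi$ is the quasi-particle density. Averages over particles are $\langle f\rangle=\int\psi f/2\pi n$.

The variance of a trajectory with rapidity $a$ grows as $\mathcal D_at$, where [3,4]
$$\mathcal D_a=\frac{2\pi}{h_a^2}\int db\;\vartheta_b(1-\vartheta_b)h_b\,G_{ab}^2\,|v_a-v_b| .\tag{2}$$
This is $w/\rho_{\rm s}^2$ in the notation of Ref. [7], whose measure is
$$\Gamma=\langle|v|/\mathcal D\rangle .$$

We need three elementary facts. First, the dressing equation gives
$$\int G_{ab}\vartheta_b\,db=h_a-1,\qquad\int G_{ab}\,db=h_a,\qquad \pi G_{ab}\le h_a .\tag{3}$$
Second, $2\pi n=\int\psi(h-K\psi)$ and $K\le1$ as an operator on $L^2$, so
$$\int\vartheta(1-\vartheta)h^2\le2\pi n .\tag{4}$$
Third, the $j$-fold convolution of $K$ is at most $1/\pi j$. Iterating the dressing equation $j$ times with $\vartheta\le1$ gives $h\le j+2n/j$ and $\pi G\le\sum_{i\le j}1/i+(H-1)/j$. Taking $j=1$ or $\lceil\sqrt{2n}\rceil$ in the former and $j=\lfloor H\rfloor$ in the latter,
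$$H\le1+\min(2n,\sqrt{8n}),\qquad \pi G\le2+\ln H .\tag{5}$$

At weak coupling the dressing can be arbitrarily large, so eq. (2) cannot be treated perturbatively. We use instead the following lemmas, valid in every state and proved in Appendices A–C.

**Lemma 1.** For all rapidities $a,b$,
$$G_{ab}\le h_ah_b\,K(v_a-v_b).\tag{6}$$

**Lemma 2.** For every $b$,
$$\int da\;\vartheta_a\,G_{ab}^{3/2}h_a^{-1/2}\le\tfrac14\,3^{3/4}\sqrt{\pi h_b}.$$

**Lemma 3.** One has $|v-\theta|\le n$ and
$$h_av_a'=1+\int db\;K'(a-b)\,\psi_b\,(v_b-v_a)\ \ge\ 1 .\tag{7}$$
Moreover, for every $v_0$, at least half of the particles satisfy $|v-v_0|\gtrsim\min(n,\sqrt n)$.

### 2.2 Bounding the broadening rate

**Result 1.** *For every coupling and every state,*
$$\langle\mathcal D\rangle\le\frac{3^{3/4}\pi}{2}\,\frac\hbar m<3.6\,\frac\hbar m .$$

*Proof.* Lemma 1 implies
$$|v_a-v_b|\le\sqrt{h_ah_b/\pi G_{ab}} .\tag{8}$$
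We insert this in eq. (2) and apply Lemma 2:
$$2\pi n\langle\mathcal D\rangle\le2\sqrt\pi\int db\,\vartheta_b(1-\vartheta_b)h_b^{3/2}\int da\,\vartheta_a\frac{G_{ab}^{3/2}}{h_a^{1/2}}\le\frac{3^{3/4}\pi}{2}\int\vartheta(1-\vartheta)h^2 .$$
Equation (4) completes the proof. ∎

### 2.3 Broadening in the ideal Bose gas limit

One might expect $\mathcal D$ to vanish with the interaction. However, collisions at relative rapidity of order $c$ occur at a rate of order $c^2$ and produce shifts of order $1/c$. Their contribution to the variance therefore survives.

**Result 2.** *Fix $T$ and a chemical potential $\mu<0$, and let $z(\theta)=\exp[(\mu-\hbar^2\theta^2/2m)/k_BT]$. As $c\to0$, the thermal state satisfies $\mathcal D_\theta\to\mathcal D^{0}(z(\theta))$, where*
$$\mathcal D^0(z)=\frac{4\hbar}{\pi m}(1-z)^2\sum_{i,j\ge1}z^{i+j-1}\,\frac{ij\ln(i/j)}{i^2-j^2}\tag{9}$$
*and the last fraction is $1/2$ for $i=j$. Furthermore,*
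$$\lim_{\mu\to0^-}\lim_{c\to0}\langle\mathcal D\rangle=\frac{\pi^2-4}{4\pi}\,\frac\hbar m\approx0.467\,\frac\hbar m .\tag{10}$$

*Proof.* For $L=-\ln(1-\vartheta)$, the Yang-Yang equation [16] reads $L=\ln(1+ze^{KL})$. With $z_0=z(0)$, its right side is a contraction of ratio $z_0$ on the set $0\le L\le-\ln(1-z_0)$. Since $K$ is an approximate identity as $c\to0$, we obtain $\vartheta\to z$ uniformly, with $\vartheta\le\min(z_0,z/(1-z_0))$. The same argument gives $h\to1/(1-z)$ uniformly.

The kernel $M(x)=-xK'(x)$ is also a positive approximate identity. Hence $\eta=\sup|M\psi-(h-1)|\to0$. The number $V=\sup v'$ is finite by Lemma 3, and eq. (7) gives $hv'\le1+V(h-1+\eta)$. Approaching the supremum yields $V\le1/(1-\eta)$. Likewise $\inf v'\ge1/(1+\eta)$, so $v'\to1$ uniformly.

Term by term in eq. (1),
$$c\,G_{a,a+cx}\to\sum_{j\ge1}z(a)^{j-1}\frac{j}{\pi(j^2+x^2)},$$
and the left side is dominated by the same series at $z_0$. We may thus pass to the limit in eq. (2), and also in $\langle\mathcal D\rangle$. The integral
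$$\int\frac{|x|\,dx}{(i^2+x^2)(j^2+x^2)}=\frac{2\ln(i/j)}{i^2-j^2}$$
then gives eq. (9).

The fractions in eq. (9) with $i+j=N$ form a Riemann sum, asymptotic to $N$ times
$$\int_0^1\frac{1-y^2}{4y}\ln\frac{1+y}{1-y}\,dy=\frac14\Big(\frac{\pi^2}4-1\Big).$$
As $\sum_NNz^{N-1}=(1-z)^{-2}$, it follows that $\mathcal D^0(1^-)=(\pi^2-4)/4\pi$. For $\mu\to0^-$, the normalized Bose weight $z/(1-z)$ concentrates at $z=1$, which proves eq. (10). ∎

The constant in Result 1 is thus within a factor of eight of the best one. There is no conflict with the absence of diffusion for free bosons. The off-diagonal part of the diffusion kernel shrinks to $|a-b|\sim c$, and in the limit it cancels the diagonal part on smooth perturbations.

### 2.4 Finding the longest diffusive length

Ballistic displacement overtakes broadening after a distance $\mathcal D/|v|$. The harmonic mean of this distance is $1/\Gamma$.

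**Result 3.** *For all $c,n>0$, optimizing over all states of density $n$ gives*
$$\inf_\vartheta\frac\Gamma c\asymp\gamma^{1/2}+\gamma^{-1/2},\qquad\text{equivalently}\qquad\sup_\vartheta\frac1\Gamma\asymp\frac{\xi}{1+\gamma}.$$

*Lower bound for $n\ge1$.* By Lemma 3, a set $E$ holding at least half of the particles has $|v|\gtrsim\sqrt n$. The Cauchy-Schwarz inequality gives $\langle1_E/\mathcal D\rangle\langle\mathcal D\rangle\ge1/4$. Result 1 then yields $\Gamma\gtrsim\sqrt n$.

*Lower bound for $n\le1$.* Lemma 1 gives, in any state,
$$\mathcal D_a\le\frac{2H^2}\pi\int db\;\psi_b(1-\vartheta_b)\frac{|v_a-v_b|}{[1+(v_a-v_b)^2]^2}.\tag{11}$$
Here $H\le3$. With $\varphi=\min(|v|,1)$, we get $\mathcal D\le36n(\varphi+\langle\varphi\rangle)$, and so
$$36\,n\,\Gamma\ge\Big\langle\frac{\varphi}{\varphi+\langle\varphi\rangle}\Big\rangle .$$
The right side is at least $\langle\varphi\rangle/2$. By Lemma 3, half of the particles have $\varphi\ge s$ for some $s\asymp n$. Thus $s\le2\langle\varphi\rangle$, and the right side is also at least $s/6\langle\varphi\rangle$. The geometric mean of the two estimates is $\sqrt{s/12}$, so $\Gamma\gtrsim n^{-1/2}$.

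*Upper bound for $n\ge1/4\pi$.* We use a slightly depleted Fermi sea, $\vartheta=1-1/(2+\Lambda)$ on $[-\Lambda,\Lambda]$ and zero elsewhere. Then $1\le h\le2+\Lambda$.

For the bump function $\chi_0$ of Appendix C, the quadratic form of Appendix B obeys $\mathcal E(\chi_0,\chi_0)\lesssim1$ by eq. (16). The Cauchy-Schwarz inequality and eq. (14) give $(\int\vartheta\chi_0)^2\le2\pi n\,\mathcal E(\chi_0,\chi_0)$, so $n\gtrsim\Lambda^2$. Altogether $n\asymp\Lambda+\Lambda^2$. By continuity, each $n\ge1/4\pi$ occurs for some $\Lambda\asymp\sqrt n$.

On the support, put $\tau=K(2\Lambda)$ and $K_1=K-\tau\ge0$. Equation (3) gives
$$(1-K_1\vartheta)G_{\cdot\,b}=K(\cdot-b)+\tau(h_b-1)\ge\tau h_b,\qquad(1-K_1\vartheta)h=1+2\pi n\tau .$$
Since $(1-K_1\vartheta)^{-1}$ preserves positivity,
$$G_{ab}\ge\frac{\tau h_ah_b}{1+2\pi n\tau}\gtrsim\frac{h_ah_b}{\Lambda^2}.$$
For each $a$ in the support, Lemma 3 provides a set $E\subset[-\Lambda,\Lambda]$ with $\int_Eh\ge\pi n$ on which $|v-v_a|\gtrsim\Lambda$. Hölder's inequality gives $\int_Eh^3\gtrsim\Lambda^4$. Therefore
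$$\mathcal D_a\gtrsim\Lambda^{-5}\int_Eh^3|v-v_a|\gtrsim1 .$$
Finally $|\theta^{\rm dr}|\le\Lambda h$ on the support, so $\Gamma\lesssim\Lambda\asymp\sqrt n$.

*Upper bound for $n\le1/4\pi$.* We use a slow core with a dilute, fast halo. For $\Lambda\le1/2$, let
$$\vartheta=\tfrac12\,1_{|\theta|\le\Lambda}+\tfrac12\Lambda^{3/2}\,1_{1\le|\theta|\le2}.\tag{12}$$
Then $1\le h\le2$ and $\Lambda\le2\pi n\le4\Lambda$, so every $n\le1/4\pi$ occurs. Between core and halo, $G\ge K\gtrsim1$, and $|v_a-v_b|\ge1/4$ by eq. (7).

In the core, $\mathcal D\gtrsim\Lambda^{3/2}$ and $|v|\le\Lambda+n\lesssim\Lambda$. In the halo, $\mathcal D\gtrsim\Lambda$ and $|v|\lesssim1$, and the halo holds a fraction of order $\Lambda^{1/2}$ of the particles. Each part contributes at most of order $\Lambda^{-1/2}\asymp n^{-1/2}$ to $\Gamma$. ∎

Ref. [7] encountered the healing length in the propagation eigenvalues of one experiment. Result 3 shows that this scale limits $1/\Gamma$ in every state.

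### 2.5 Comparing with thermal states

**Result 4.** *For each $\gamma_0>0$ there is $C>0$ such that all thermal states with $\gamma\ge\gamma_0$ obey*
$$\frac\Gamma c\ge C\Big(\gamma+\gamma\mathcal T+\frac1{\gamma\mathcal T}\Big).$$

*Proof.* In this proof, constants may depend on $\gamma_0$. Equation (5) and Lemma 3 give $h\asymp1$ and $v'\asymp1$. The filling is $\vartheta=1/(1+e^{\varepsilon/T})$, where $\varepsilon$ is even. Differentiating the Yang-Yang equation gives $\varepsilon'=hv$, so $\varepsilon(\theta)-\varepsilon(0)\asymp\theta^2$.

Put $\Lambda^2=T+\max(-\varepsilon(0),0)$. For either sign of $\varepsilon(0)$ and a small constant $\kappa$, it follows that $\vartheta\lesssim\vartheta(0)e^{-\kappa\theta^2/\Lambda^2}$ everywhere, and that
$$\vartheta\asymp\vartheta(0),\qquad1-\vartheta\le e^{1-\Lambda^2/2T}\lesssim T/\Lambda^2\qquad\text{for }|\theta|\le\kappa\Lambda .$$
Hence $n\asymp\vartheta(0)\Lambda$, and a fixed fraction of the particles lies in $\kappa\Lambda/2\le|a|\le\kappa\Lambda$. For these particles $|v_a|\asymp\Lambda$, and eq. (11) gives
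$$\mathcal D_a\lesssim\min\big(n\Lambda,\ \vartheta(0),\ T\big).$$
The first entry uses the Gaussian tail, and the second uses $\vartheta\le\vartheta(0)$. The third uses the bound on $1-\vartheta$ for $|b|\le\kappa\Lambda$, and $\int\vartheta(1-\vartheta)|\theta|\lesssim T\int|\vartheta'|\le2T$ elsewhere.

Thus $\Gamma\gtrsim1/n+\Lambda^2/n+\Lambda/T$. The claim follows from $\Lambda^2\ge T$ and $\Lambda\gtrsim n$. ∎

By Result 3, a bound on $\Gamma/c$ keeps $\gamma$ away from zero and infinity. Result 4 then does the same for $\mathcal T$. Therefore $\Gamma/c$ diverges towards every boundary of the thermal phase diagram, and the interior minimum seen in Ref. [7] is not an artefact of the range scanned.

At strong coupling, however, thermal states are far from optimal. They have $\Gamma/c\gtrsim\gamma$, whereas the state (12) reaches $\sqrt\gamma$. It does so by placing a fraction of order $\gamma^{-1/2}$ of the atoms at rapidities of order $c$.

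## 3 Dynamics of a single density mode

Consider a perturbation $\delta\vartheta\,e^{ikx}$ of a uniform state. Its density amplitude is $\delta n=\int y$, with $y=h^2\delta\vartheta/2\pi$. In this variable, the linearized equation of Refs. [7,8] reads
$$\partial_ty=-ikvy-\frac{k^2}2(\mathcal D-J)y,\qquad J_{ab}=\frac{2\pi}{h_b^2}\,\sigma_ah_aG_{ab}^2|v_a-v_b| ,\tag{13}$$
where $\sigma=\vartheta(1-\vartheta)$. A weakly modulated chemical potential, as in Ref. [9], prepares $\delta\vartheta\propto\sigma h$, that is, $y(0)\propto\sigma h^3$. Let $\delta n_{\rm E}$ be the amplitude obtained without the $k^2$ term.

**Result 5.** *For this initial condition, on any background state,*
$$|\delta n(t)-\delta n_{\rm E}(t)|\le2\sqrt{2+\ln\big(1+\sqrt{8/\gamma}\big)}\;\frac{\hbar k^2t}{m}\,|\delta n(0)| .$$

*Proof.* We have $J\ge0$ and $\int J_{ab}\,da=\mathcal D_b$, and $\mathcal D$ is bounded by eq. (11). Thus $J-\mathcal D$ generates a Markov jump process, and the evolution (13) is a contraction in $L^1$. Ballistic evolution preserves $|y|$, so Duhamel's formula gives
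$$|\delta n-\delta n_{\rm E}|\le k^2t\int\mathcal D\,|y(0)| .$$
Equations (8) and (5) yield
$$\int\sigma h^3\mathcal D\le2\iint\sigma_a\sigma_b(h_ah_b)^{3/2}G_{ab}\sqrt{\pi G_{ab}}\le2\sqrt{2+\ln H}\int\sigma h^3 .$$
The last step uses $2(h_ah_b)^{3/2}\le h_a^3+h_b^3$ and $\int G_{ab}\sigma_b\,db\le1$, which follows from eq. (3). ∎

Apart from the square root of a logarithm, no choice of background lets diffusion alter the density signal appreciably before the recoil time $m/\hbar k^2$.

## 4 Conclusion

We have shown that $\hbar/m$ sets the maximal mean broadening rate in the repulsive Bose gas, and that $\xi/(1+\gamma)$ sets its longest diffusive length. Both statements cover all macrostates and couplings, and both are attained up to constants. They turn the numerical observation of an interior thermal optimum into a theorem, and they identify non-thermal states that outperform all thermal ones at strong coupling.

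We have not optimized the constants in Results 3 and 4. The precise position of the thermal minimum, and the valley along $\mathcal T\sim\gamma^{-3/2}$ reported in Ref. [7], therefore remain numerical findings. Result 1 concerns the particle average rather than each rapidity. Whether eq. (10) gives its best constant is open.

## A Dressed scattering shifts

We prove Lemma 1. Call a symmetric kernel $Q>0$ *admissible* if every finite matrix $[1/Q_{ab}]$ has at most one positive eigenvalue. This property survives positive pointwise limits and rescalings $Q_{ab}\to f_af_bQ_{ab}$ with $f>0$. The kernel $K$ is admissible, because $1+(a-b)^2$ is negative semidefinite on vectors with zero sum. The next two steps are the argument of Refs. [14,15], included for completeness.

*Rank-one updates.* Let $Q$ be admissible, fix a point $s$, and put
$$B_{ab}=1-\frac{Q_{as}Q_{sb}}{Q_{ss}Q_{ab}} .$$
On any finite set containing $s$, the matrix $[1-B_{ab}]$ is congruent to $[1/Q_{ab}]$, and its row $s$ consists of ones. Taking the Schur complement shows that $B$ is positive semidefinite. As $B_{aa}<1$, also $|B_{ab}|<1$.

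For $r\ge0$, the entrywise reciprocal of $Q_{ab}+rQ_{as}Q_{sb}/Q_{ss}$ is congruent to
$$\frac{1-B_{ab}}{1+r-rB_{ab}}=\frac1{1+r}-\sum_{j\ge1}\frac{r^{j-1}}{(1+r)^{j+1}}(B_{ab})^j .$$
By the Schur product theorem, this is a rank-one matrix minus a positive semidefinite one. The updated kernel is therefore admissible.

*Summing the series.* Let $\vartheta$ have compact support. Divide the line into cells of length $\delta$ and move the mass of $\vartheta$ in each cell to its centre. Since $|K'/K|\le1$, each factor $K$ in eq. (1) changes by a factor between $e^{-\delta}$ and $e^{\delta}$. The modified series thus converges for small $\delta$ and tends to $G$.

Adding an atom of mass $\nu$ at $s$ changes the current sum $Q$ by $Q_{as}Q_{sb}\sum_{j\ge1}\nu^jQ_{ss}^{j-1}$, which is an update of the above form. Hence $G$ is admissible, and
$$A_{ab}=\frac{h_ah_b}{\pi G_{ab}}$$
has at most one positive eigenvalue on every finite set.

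*Extracting the velocity.* We add two distant rapidities $\pm R$. Dressing the expansion $\pi K(\theta\mp R)=R^{-2}[1\pm2\theta/R+O(R^{-2})]$ and using $h_{\pm R}=1+O(R^{-2})$ gives
$$A_{a,\pm R}=R^2\mp2Rv_a+O(1).$$
When both arguments lie in $\{R,-R\}$, one has $G=K+O(R^{-4})$. Thus $A_{R,-R}=4R^2+O(1)$, while $A_{RR}$ and $A_{-R,-R}$ stay bounded.

Let $e_a$ denote the basis vector of the point $a$. On the three vectors $(e_R+e_{-R})/2R$, $(e_{-R}-e_R)/2R$ and $e_a-e_b$, the form $A$ tends as $R\to\infty$ to
$$\begin{pmatrix}2&0&0\\0&-2&2(v_a-v_b)\\0&2(v_a-v_b)&A_{aa}+A_{bb}-2A_{ab}\end{pmatrix}.$$
The first entry supplies the only allowed positive eigenvalue. The lower block is therefore negative semidefinite, and its determinant gives
$$A_{ab}\ge(v_a-v_b)^2+\tfrac12(A_{aa}+A_{bb}).$$
By eq. (3), $A_{aa}\ge h_a\ge1$, which proves eq. (6).

For a general state, truncate $\vartheta$ to growing intervals. Then $G$ and $h$ converge monotonically, and $\theta^{\rm dr}$ converges by dominated convergence. ∎

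## B Moments of the dressed kernel

We prove Lemma 2 by combining M. Riesz's conjugate-function identities with a Hardy inequality and a Stroock-Varopoulos truncation. Fix $b$ and write $u_a=G_{ab}$.

*Third moment.* By eq. (3), $\int u=h_b$ and $\omega=(1-\vartheta)u$ is a probability density. The function
$$S(x)=1_{x>b}-\int_{-\infty}^x\omega$$
vanishes at infinity and takes values in $[-p,1-p]$, where $p=\int_{-\infty}^b\omega$.

The dressing equation is $u=K(\delta_b+u-\omega)$, or in Fourier space $(e^{|q|}-1)\hat u=iq\hat S$. This shows that $\hat S$ is bounded near zero. As also $|\hat S|\le2/|q|$, we have $S\in L^2$. The Hilbert transform $\tilde u$ of $u$ then has Fourier transform
$$-i\,\mathrm{sgn}(q)\,\hat u=\frac{|q|}{e^{|q|}-1}\,\hat S .$$
The multiplier is even, continuous, convex for $q>0$, equal to one at zero, and zero at infinity. By Pólya's criterion [17], it is the characteristic function of a probability measure. Hence $-p\le\tilde u\le1-p$, which implies $\tilde u^2\le\frac14+(1-2p)\tilde u$.

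The function $u+i\tilde u\in L^2\cap L^\infty$ contains only positive frequencies, so its square and cube integrate to zero. Thus $\int u\tilde u=0$ and
$$\int u^3=3\int u\tilde u^2\le\tfrac34h_b .$$

*Energy estimate.* For bounded functions, define
$$\mathcal E(f,g)=\int\vartheta f(g-K\vartheta g)=\frac12\iint\vartheta_a\vartheta_bK(a-b)(f_a-f_b)(g_a-g_b)+\int\vartheta\,[1-(K\vartheta)]\,fg .$$
From $2f_af_b\le f_a^2h_b/h_a+f_b^2h_a/h_b$ and $K\psi=h-1$ we obtain
$$\int\vartheta f^2/h\le\mathcal E(f,f).\tag{14}$$
Let $F(x)=x(1+4x^2/3)^{-1/2}$ and $\Phi(x)=\int_0^xF'^2$, so that $\Phi(\infty)=3\sqrt3\pi/32$. The Cauchy-Schwarz inequality gives $[F(x)-F(x')]^2\le(x-x')[\Phi(x)-\Phi(x')]$. Applying this to both terms of $\mathcal E$,
$$\int\vartheta\frac{F(u)^2}h\le\mathcal E(\Phi(u),u)=\int da\,\vartheta_a\Phi(u_a)K(a-b)\le\frac{3\sqrt3\,\pi}{32}.\tag{15}$$
The third moment gives $\int\vartheta u^3/F(u)^2\le\int(u+\frac43u^3)\le2h_b$. Combining this with eq. (15) through the Cauchy-Schwarz inequality proves Lemma 2. ∎

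## C Spread of effective velocities

We prove Lemma 3. The monotonicity of $v$ is commonly assumed in GHD, and we claim no novelty for it.

*Deviation from the bare velocity.* The function $d=v-\theta$ is bounded and solves
$$h_ad_a=\int db\,K(a-b)(b-a)\psi_b+(K\psi d)_a .$$
Since $|xK(x)|\le1/2\pi$, we get $h|d|\le n+(h-1)\sup|d|$. Approaching the supremum gives $|d|\le n$.

*Monotonicity.* Differentiating the dressing equations for $hv$ and $h$ gives the identity in eq. (7). Replace $\vartheta$ by $\lambda\vartheta$, with $0\le\lambda\le1$. The functions $h$ and $d$ are fixed points of uniform contractions, so they are continuous in $\lambda$ in the supremum norm. Since $K'$ and $xK'$ are bounded, the same holds for $hv'$.

Now $K'(a-b)$ has the sign of $b-a$. Thus $\inf hv'\ge0$ implies $\inf hv'\ge1$. This infimum equals one at $\lambda=0$ and cannot enter $[0,1)$, so it is at least one at $\lambda=1$.

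*Spread.* Suppose that the interval $\{|v-v_0|\le s\}$ holds at least half of the particles. We must show $s\gtrsim\min(n,\sqrt n)$. After a Galilean boost, the interval is $[-\Lambda,\Lambda]$. Equation (5) gives
$$\Lambda\ge\pi n/2H\gtrsim\min(n,\sqrt n).$$
For $n\le1$ we have $v'\ge1/3$, so $s\ge\Lambda/3$.

For $n\ge1$, let $\chi_0=(1-\theta^2/\Lambda^2)_+^3$ and $\chi_1=\theta\chi_0/\Lambda$. The inequality $1-e^{-|q|}\le|q|$ in Fourier space gives, for every $\Lambda>0$,
$$\sup|(1-K)\chi_i|\lesssim1/\Lambda,\qquad i=0,1 .\tag{16}$$
The function $\phi=h(v-v_0)$ solves $\phi-K\vartheta\phi=\theta-v_0$. Integrating against $\chi_1$,
$$\Lambda^2\asymp\int\theta\chi_1=\int\phi\,\big[(1-\vartheta)\chi_1+\vartheta(1-K)\chi_1\big].$$
Outside the interval the integrand is non-positive, because $\phi$ and $K\chi_1$ both have the sign of $\theta$. Inside, $|\phi|\le sh$ and $|\chi_1|\le\chi_0$. Using $(1-\vartheta)h=1-(1-K)\psi$ and eq. (16), we find $\Lambda^2\lesssim s(\Lambda+n/\Lambda)$. Since $\Lambda\gtrsim\sqrt n$, this gives $s\gtrsim\sqrt n$. ∎
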